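\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\xor}{\oplus}
\newcommand{\cost}{\operatorname{cost}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Fast Hashing with Sharp Concentration Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aamand, Knudsen, Knudsen, Rasmussen and Thorup (STOC'20) proved that tabulation-permutation hashing obeys Chernoff-style bounds however large the expectation is. For keys of $c$ characters from an alphabet of size $s$, they add $u^{-\gamma}$ to the error probability, where $u=s^c$, and divide the exponent by an unspecified constant, the \emph{delay}. Later work obtained delay $(O(c^2\gamma))^c$ for mixed tabulation, and small delays for tornado tabulation when the expectation is below $s$.

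We determine the worst-case tail of tabulation-permutation hashing for fixed $c$ and growing $s$. If Bennett's inequality gives the exponent $B$ under full randomness, then the exponent under tabulation-permutation is, up to a factor $1\pm\eps$,
\[
\min_{a_1,\dots,a_{c-1}\ge1}\Big\{\sum_i(a_i-1)\ln s+\frac{B}{a_1\cdots a_{c-1}}\Big\},
\]
where the $a_i$ are integers. The upper bound holds for every value function and every variance, with added error $\exp(-s^{\Omega(1)})$. In particular, the optimal delay for an integer $\gamma$ is $(\gamma+1)^{c-1}/c$.

We also show how to remove the delay. Passing the permuted characters through a linear code costs $c\gamma-1$ extra lookups and gives delay $1+\eps$ with added error $u^{-\gamma}$, again with no restriction on the expectation.
\end{abstract}

\section{Introduction}
A sum $X$ of independent $[0,1]$-valued random variables, with mean $\mu$ and variance at most $\sigma^2$, satisfies Bennett's inequality~\cite{Bennett}:
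\begin{equation}\label{eq:bennett}
\Pr[|X-\mu|\ge t]\le 2\exp(-B),\qquad B=\sigma^2\C(t/\sigma^2),\qquad \C(x)=(1+x)\ln(1+x)-x.
\end{equation}
We call $B$ the \emph{Bennett exponent}. Taking $\sigma^2=\mu$ recovers the usual Chernoff bound for the upper tail.

In many algorithms the summands are determined by a hash function $h$. A fixed \emph{value function} $v$ assigns $v(x,y)\in[0,1]$ to each key $x$ and hash value $y$, and
\[X=\sum_x v(x,h(x)).\]
The load of a bin and the weight of a threshold sample are sums of this kind. Throughout, $\mu=\E X$, the number $\sigma^2>0$ is any upper bound on the variance of $X$, and $B$ is as in~\eqref{eq:bennett}. Two parameters measure how close a hash function comes to~\eqref{eq:bennett}.

\begin{definition}[Delay]
A hashing scheme has \emph{delay} $D$ with \emph{added error} $P$ if $\Pr[|X-\mu|\ge t]\le O(\exp(-B/D))+P$ for all value functions and all $t>0$.
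\end{definition}

\begin{definition}[Query invariance~\cite{AKKRT}]
A bound is \emph{query invariant} if it remains true after conditioning on the hash value of any one key, with $\mu$ and $\sigma^2$ referring to the conditional distribution.
\end{definition}

The delay has a direct price: the sample size needed to certify a given accuracy is proportional to it. This paper finds the optimal delay of tabulation-permutation hashing, and then modifies the scheme so that the delay disappears.

\subsection{Tabulation-Permutation Hashing}
Let $\Sigma$ be an alphabet whose size $s$ is a power of two. Keys belong to $\Sigma^c$, and $u=s^c$. A \emph{simple tabulation} function $g\colon\Sigma^c\to\Sigma^d$ \cite{Zobrist} looks up each character of the key in its own fully random table and returns the XOR of the $c$ entries. \emph{Tabulation-permutation} hashing~\cite{AKKRT} is $h=\tau\circ g$, where $\tau=(\tau_1,\dots,\tau_d)$ applies an independent uniformly random permutation of $\Sigma$ to each output character. The main theorem of Aamand et al.~\cite[Theorem 2]{AKKRT} says that, for every constant $\gamma$, this scheme has some constant delay with added error $u^{-\gamma}$.

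To see where a delay comes from, take the keys $[a_1]\times\dots\times[a_{c-1}]\times\Sigma$, where $[a]=\{0,\dots,a-1\}$, and let $r=\sum(a_i-1)$. With probability $s^{-r}$, the first output character of table $i$ is constant on $[a_i]$ for every $i<c$. After such a \emph{collapse}, the keys move in clusters of size $\prod a_i$, and the Bennett exponent is divided by this size. Accordingly, define
\[
P_k(r)=\max\Big\{a_1\cdots a_k : a_i\in\mathbb Z_{\ge1},\ \sum_i(a_i-1)\le r\Big\},\qquad N_r=P_{c-1}(r),
\]
and, with $r$ ranging over the integers,
\[
I(B)=\min_{r\ge0}\{r\ln s+B/N_r\}.
\]
Our main result is that no input does worse than this example.

\begin{theorem}\label{thm:main}
Fix $c,d\ge1$ and $\eps>0$. There is a $\theta>0$ such that, for all sufficiently large $s$, tabulation-permutation hashing $\Sigma^c\to\Sigma^d$ satisfies
\[
\Pr[|X-\mu|\ge t]\le 3\exp\big(-(1-\eps)I(B)\big)+\exp(-s^\theta)
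\]
for every value function and every $t>0$. The bound is query invariant when $\sigma^2\ge1$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $c,d\ge1$ and $\eps>0$. For all sufficiently large $s$ and every $B\in(0,\sqrt s]$, there are a value function and a deviation $t$, with $\sigma^2$ equal to the variance and with Bennett exponent $B$, such that tabulation-permutation hashing has
\[\Pr[X-\mu\ge t]=\Omega\big(\exp(-(1+\eps)I(B))\big).\]
\end{theorem}

Together, the two theorems settle the delay.

\begin{corollary}\label{cor:delay}
Fix $c,d$ and $\gamma>0$, and let
\[D(c,\gamma)=\max_{0\le r<c\gamma}N_r\Big(1-\frac r{c\gamma}\Big).\]
As $s\to\infty$, tabulation-permutation hashing with added error $u^{-\gamma}$ has every delay larger than $D(c,\gamma)$ and no delay smaller than $D(c,\gamma)$. For integer $\gamma$ we have $D(c,\gamma)=(\gamma+1)^{c-1}/c$. For $c\ge2$ we have $D(c,\gamma)=1$ exactly when $c\gamma\le2$.
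\end{corollary}

For example, with four characters and added error $1/u$, the optimal delay is $2$.

\subsection{Coded Tabulation-Permutation}
By Corollary~\ref{cor:delay}, tabulation-permutation matches the Bennett exponent down to probability about $s^{-2}$, and no further. To go further we make collapses more expensive.

Identify $\Sigma$ with the field $\mathbb F_s$. Choose $b\ge1$, put $n=d+b-1$, and fix a $d\times n$ matrix $\Phi$ in which any $d$ columns are linearly independent, such as a Vandermonde matrix. \emph{Coded tabulation-permutation} hashing is
\[h(x)=\Phi\,\tau(g(x)),\]
where $\tau\circ g\colon\Sigma^c\to\Sigma^n$ is tabulation-permutation hashing. No field arithmetic is needed at evaluation time. The $j$th second-round table stores $\tau_j(a)$ times column $j$ of $\Phi$, and $h(x)$ is the XOR of $n$ entries. The total is $c+d+b-1$ lookups, and the first-round entries are $n$ characters wide. With $b=1$ and $\Phi$ the identity we recover tabulation-permutation.

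\begin{theorem}\label{thm:coded}
Fix $b,c,d\ge1$ and $\eps>0$. For all sufficiently large $s$, coded tabulation-permutation hashing satisfies
\[
\Pr[|X-\mu|\ge t]\le 3\exp\big(-(1-\eps)B\big)+s^{-(b+1)+\eps}
\]
for every value function and every $t>0$. The bound is query invariant when $\sigma^2\ge1$.
\end{theorem}

Taking $b=\lceil c\gamma\rceil$ gives added error $u^{-\gamma}$.

\subsection{Scope of the Results}
All results are asymptotic in $s$. We do not optimize $\theta$ or the required size of $s$, and the theorems give no numerical guarantee for, say, 8-bit characters. The exact exponent at probabilities below $\exp(-s^\theta)$ remains open, and we do not claim that the added error in Theorem~\ref{thm:coded} is optimal for $b>1$. The condition $\sigma^2\ge1$ concerns only query invariance. Section~\ref{sec:query} shows that it cannot simply be dropped from Theorem~\ref{thm:main}.

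\subsection{Techniques}
We use the martingale of P\u{a}tra\c{s}cu and Thorup~\cite{PT12}, which reveals the table entries one at a time. Like Aamand et al.~\cite{AKKRT}, we control it through its sum of conditional variances. The collapse example is also from~\cite{AKKRT}. Three further steps make the exponent sharp.

\paragraph{Identifying the collapse.} We first reveal a few table entries and permutation values that carry much of the variance. They determine a subspace $K$ of collapsed differences between keys, which has dimension $r$ with probability at most about $s^{-r}$. All correlations outside $K$ turn out to be negligible. So the variance grows at most by the size of a cluster, which is $N_r$.

\paragraph{Treating all output characters together.} The proof in~\cite{AKKRT} loses a constant factor each time it doubles the number of output characters. We avoid this step. Conjugating a shift of $\Sigma$ by a random permutation gives a random perfect matching, and a single estimate for such matchings handles every $d$ and every code.

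\paragraph{Small variance.} When $\sigma^2$ is polynomially small, a large deviation can come from a small dense configuration of keys, none of which is heavy. We count these configurations with fractional covers, as Friedgut and Kahn~\cite{FK} count copies of a hypergraph. An inequality between size, rank and cover number then produces the same function $I$.

\subsection{Related Work}
The first Chernoff-style bounds for tabulation~\cite{PT12,PT13} required $\mu$ to be much smaller than $s$. Aamand et al.~\cite{AKKRT} removed this restriction. They also proved that simple tabulation into $m$ bins needs delay $\Omega(\gamma^{c-2})$ for added error $m^{-\gamma}$.

Houen and Thorup~\cite{HT} bounded all moments of simple and mixed tabulation by viewing the sums as chaoses. For mixed tabulation their result gives delay $(Cc^2\gamma)^c$, with $C$ an unspecified universal constant; see~\cite{ABHKT}. Tornado tabulation has Chernoff bounds with small explicit constants for the number of selected keys. These are an upper tail bound for $\mu\le s/2$ \cite{BBKHT} and a two-sided bound with exponent $t^2/(3\mu)$ for $\mu\le s/278$ \cite{ABHKT}. Unlike ours, these three works track the dependence on $c$, and~\cite{HT} covers the entire tail.

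Chernoff bounds without delay also follow from $O(\gamma\log u)$-independence~\cite{SSS}, which can be had in constant time~\cite{Siegel}. The analysis of double tabulation~\cite{Thorup} uses $\Theta(c^2\gamma)$ lookups to reach failure probability $u^{-\gamma}$. The recursive construction in~\cite{CPT} takes time $O(c\log c)$. Table~\ref{tab} compares the tabulation schemes.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Scheme & Lookups & Delay & Restriction\\\hline
Tabulation-permutation \cite{AKKRT} & $c+d$ & unspecified & none\\
Mixed tabulation \cite{HT} & $c+1$ & $(Cc^2\gamma)^c$ & none\\
Tornado tabulation \cite{ABHKT} & $O(c\gamma)$ & small, explicit & counts, $\mu\le s/278$\\
Double tabulation \cite{Thorup,SSS} & $O(c^2\gamma)$ & $1$ & none\\\hline
Corollary~\ref{cor:delay} & $c+d$ & $(\gamma+1)^{c-1}/c+\eps$ & none\\
Theorem~\ref{thm:coded} & $c+d+c\gamma-1$ & $1+\eps$ & none\\\hline
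\end{tabular}
\caption{Chernoff-style bounds with added error $u^{-\gamma}$, for integer $\gamma$, range $\Sigma^d$ with $d\le c$, and large $s$.}
\label{tab}
\end{table}

The map $\Phi$ is a linear resilient function in the sense of Chor et al.~\cite{CGHFRS}. Thorup and Zhang~\cite{TZ} used such matrices in tabulation for a different purpose, to derive extra input characters. Counting key sets by rank also underlies recent tail bounds for linear hashing~\cite{Bshouty,SSV}.

\section{The Technical Theorems and their Combination}\label{sec:combine}
From now on $b,c,d$ are fixed and $h=\Phi\circ\tau\circ g$. Asymptotic notation refers to $s\to\infty$. Hidden constants may depend on the fixed parameters, but never on the value function, $\sigma$ or $t$. A quantity is \emph{negligible} if it is at most $\exp(-s^{\Omega(1)})$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. This notion survives a union bound over $s^{O(1)}$ events.

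For $z\in\Sigma^n$, let $f_x(z)$ be $v(x,\Phi z)$ minus its mean over $z$. We use only that $f_x(z)$ is a function of $\Phi z$, has mean zero, and satisfies $|f_x|\le1$. Write
\[
W=X-\mu=\sum_xf_x(\tau(g(x))),\qquad \sigma_x^2=\E_zf_x(z)^2 .
\]
Since $h$ is 3-independent, $\sum_x\sigma_x^2\le\sigma^2$. Finally, put
\[
I_b(B)=\min\Big\{B,\ \min_{r\ge1}\big\{(r+b-1)\ln s+B/N_r\big\}\Big\},
\]
so that $I_1=I$.

\begin{theorem}\label{thm:general}
For every fixed $\eps\in(0,1/10)$ and all $t>0$,
\begin{equation}\label{eq:general}
\Pr[W\ge t]\le(1+o(1))\exp\big(-(1-5\eps)I_b(B)\big)+\exp(-s^{\Omega(1)}).
\end{equation}
The bound is query invariant when $\sigma^2\ge1$.
\end{theorem}

If $c=1$, then $h$ is fully random and~\eqref{eq:general} is Bennett's inequality. So in its proof we assume $c\ge2$. There are two main cases, proved in Sections~\ref{sec:moderate} and~\ref{sec:small}.

\begin{theorem}[Moderate variance]\label{thm:moderate}
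For every $\eps\in(0,1/10)$ there is a $\beta\in(0,1)$ such that, if $s^{-\beta}\le\sigma^2\le s^\beta$ and $0<t\le s^\beta$, then \eqref{eq:general} holds with $3\eps$ in place of $5\eps$. This bound is query invariant.
\end{theorem}

\begin{theorem}[Small variance]\label{thm:small}
For every $\eps\in(0,1/10)$ and $\beta\in(0,1)$ there is a $\beta'\in(0,\beta)$ such that, if $\sigma^2\le s^{-\beta}$ and $1\le t\le s^{\beta'}$, then \eqref{eq:general} holds with $4\eps$ in place of $5\eps$.
\end{theorem}

The following deductions use the elementary estimates \eqref{eq:C} and \eqref{eq:I} of Section~\ref{sec:prelim}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\beta$ and $\beta'$ from the two theorems. We may assume $B\le s^{\beta'/2}$. Otherwise, decrease $t$ until $B=s^{\beta'/2}$, at which point the right side of~\eqref{eq:general} is already negligible by~\eqref{eq:I}.

If $t<\eps\sigma^2$, multiply all $f_x$, and $t$ and $\sigma$, by $t/(\eps\sigma^2)<1$. The event is unchanged, and now $t=\eps\sigma^2$. In terms of the old parameters, the new Bennett exponent is $(t^2/\sigma^2)\C(\eps)/\eps^2$, which lies in $[(1-\eps)B,B]$. So, at the cost of a factor $1-\eps$ in the exponent, we may assume $t\ge\eps\sigma^2$. Then $B\ge\frac t2\ln(1+\eps)$, and hence $t,\sigma^2\le s^{\beta'}$.

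Suppose $t\le1$. Cantelli's inequality gives $\Pr[W\ge t]\le\sigma^2/(\sigma^2+t^2)$. Equality holds for the centered variable with values $t$ and $-\sigma^2/t$. That variable is at most $1$, so the one-sided Bennett inequality gives $\sigma^2/(\sigma^2+t^2)\le e^{-B}\le e^{-I_b(B)}$. If $t>1$, apply Theorem~\ref{thm:moderate} or Theorem~\ref{thm:small}.

Finally, if initially $\sigma^2\ge1$, then the last case again has $\sigma^2\ge1$, whether or not we rescaled. Theorem~\ref{thm:small} is then not needed, and the argument is query invariant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:coded}]
Apply Theorem~\ref{thm:general} to $W$ and $-W$ with a smaller $\eps$. For Theorem~\ref{thm:coded}, note that $I_b(B)\ge\min\{B,(b+1)\ln s\}$. This is clear for the terms $r\ge2$. The term $r=1$ is at least $b\ln s+B/2\ge\min\{B,2b\ln s\}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
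\subsection{Notation}
We write $[Q]$ for the indicator of a statement $Q$. A \emph{position character} is a pair $\alpha=(i,a)$ with $1\le i\le c$ and $a\in\Sigma$. A key is a set of $c$ position characters, and sets of position characters are vectors over $\mathbb F_2$ with addition $\xor$. Then $g=(g_1,\dots,g_n)$ is a uniformly random linear map. In particular, its values on linearly independent vectors are independent and uniform.

A \emph{difference} is a vector $x\xor x'$ with $x\ne x'$ keys. A key has one character in each position, while a difference has zero or two. Hence the differences within a set of keys of rank $k$ span a space of dimension $k-1$.

The only property of $\Phi$ that we need is the following.
\begin{equation}\label{eq:resilient}
\text{With any $b-1$ coordinates of $z$ fixed, $\Phi z$ is a bijective function of the other $d$.}
\end{equation}

For $x\ge0$ and $0\le a\le1$, calculus gives
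\begin{equation}\label{eq:C}
\tfrac x2\ln(1+x)\le\C(x)\le x\ln(1+x),\qquad \tfrac{x^2}2-\tfrac{x^3}6\le\C(x)\le\tfrac{x^2}2,\qquad \C(ax)\ge a^2\C(x).
\end{equation}
The function $I_b$ is increasing and concave with $I_b(0)=0$, so $I_b(aB)\ge aI_b(B)$. Moreover, for $c\ge2$,
\begin{equation}\label{eq:I}
B^{1/c}-1\le I_b(B)\le(c+b)(B/\ln s)^{1/c}\ln s.
\end{equation}
The lower bound follows from $N_r\le(r+1)^{c-1}$. For the upper bound, take all $a_i=\lceil(B/\ln s)^{1/c}\rceil$.

\subsection{Probabilistic Inequalities}
Let $\phi(x)=e^x-1-x$. Since $\phi(x)/x^2$ is increasing, if $Y\le M$ with $M>0$ and $\E Y\le0$, then
\begin{equation}\label{eq:mgf}
\E e^{\lambda Y}\le\exp\big(\E Y^2\cdot\phi(\lambda M)/M^2\big)\qquad(\lambda\ge0).
\end{equation}
Besides Azuma's inequality, we use three published results.
\begin{itemize}
\item \emph{Freedman's inequality}~\cite{Freedman}. Let $Y_i$ be martingale differences with $|Y_i|\le M$, and let $Q$ be the sum of their conditional variances. Then $\Pr[|\sum Y_i|\ge t,\ Q\le V]\le2\exp(-t^2/(2V+2Mt/3))$.
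\item \emph{Bonami's inequality}~\cite[Chapter 9]{ODonnell}. A polynomial $Z$ of degree at most $k$ in independent uniform signs satisfies $\|Z\|_p\le(p-1)^{k/2}\|Z\|_2$ for $p\ge2$.
\item \emph{The generalized H\"older inequality}~\cite{Finner,Friedgut}. Let $V_1,\dots,V_m$ be subsets of a finite set $V$. Let $\omega_i\ge0$ satisfy $\sum_{i:\,v\in V_i}\omega_i\ge1$ for every $v\in V$. For functions $p_i\colon\Sigma^{V_i}\to[0,\infty)$,
\begin{equation}\label{eq:holder}
\sum_{a\in\Sigma^V}\prod_ip_i(a|_{V_i})^{\omega_i}\le\prod_i\Big(\sum_{a\in\Sigma^{V_i}}p_i(a)\Big)^{\omega_i}.
\end{equation}
\end{itemize}

\section{Analysis of Simple Tabulation}
The first lemma explains the numbers $N_r$.

\begin{lemma}\label{lem:count}
A coset of an $r$-dimensional subspace contains at most $P_c(r)\le(r+1)^c$ keys. At most $N_r\le(r+1)^{c-1}$ of them contain any given position character.
\end{lemma}
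\begin{proof}
Induct on the number of positions. Suppose the keys have $a$ distinct characters in the first position. The projection of the subspace to that position has dimension at least $a-1$, so its kernel has dimension at most $r-a+1$. Keys with the same first character lie in a coset of this kernel. Thus there are at most $aP_{c-1}(r-a+1)\le P_c(r)$ keys. For the second claim, delete the shared position.
\end{proof}

We also need a rough tail bound. Bounds of this kind, with polylogarithmic losses, are known~\cite{PT13,HT}. We prove a version that applies to differences as well as keys.

\begin{lemma}\label{lem:rough}
Fix $k\ge0$ and $\xi>0$. For each set $\Delta$ of at most $k$ position characters, let $F_\Delta\colon\Sigma^n\to[-M,M]$ be a fixed function of mean zero, and suppose $\sum_\Delta\E F_\Delta^2\le V$. Then w.o.p.
\[\Big|\sum_\Delta F_\Delta(g(\Delta))\Big|\le s^\xi(M+\sqrt V).\]
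\end{lemma}
\begin{proof}
Induct on $k$. The empty set contributes at most $M$, which settles $k=0$. Order the position characters, and let $G_\alpha$ consist of the nonempty sets whose last element is $\alpha$. Put
\[U_\alpha(y)=\sum_{\Delta\in G_\alpha}F_\Delta(g(\Delta\setminus\{\alpha\})\xor y).\]
Revealing the entries in order makes the $U_\alpha(g(\alpha))$ martingale differences. By induction and a union bound, w.o.p.\ $|U_\alpha(y)|\le s^{\xi/2}(M+\sqrt V)$ for all $\alpha$ and $y$.

Let $\chi$ range over the nontrivial Fourier characters of the group $\Sigma^n$. By Parseval's identity, the sum of conditional variances is
\[
Q=\sum_{\alpha,\chi}Z_{\alpha,\chi}^2,\qquad Z_{\alpha,\chi}=\sum_{\Delta\in G_\alpha}\widehat F_\Delta(\chi)\prod_{\alpha'\in\Delta\setminus\{\alpha\}}\chi(g(\alpha')).
\]
For each $\chi$, the signs $\chi(g(\alpha'))$ are independent and uniform. Bonami's inequality therefore gives $\|Q\|_p\le\sum\|Z_{\alpha,\chi}\|_{2p}^2\le(2p)^kV$. With $p=s^{\xi/(2k)}/2$, Markov's inequality shows that $Q\le s^\xi V$ w.o.p.

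Replace $U_\alpha$ by zero whenever its maximum absolute value exceeds the bound above. This is decided before $g(\alpha)$ is revealed, and w.o.p.\ it never happens. Freedman's inequality now bounds the probability of a deviation $\frac12s^\xi(M+\sqrt V)$ by $2\exp(-\Omega(s^{\xi/2}))$ plus a negligible term.
\end{proof}

\section{General Value Functions: Moderate Variance}\label{sec:moderate}
This section proves Theorem~\ref{thm:moderate}, except for query invariance, which is treated in Section~\ref{sec:query}. Set
\[
\zeta=\frac{\eps}{100c},\qquad\delta=s^{-\zeta},\qquad\eta=\delta^{15c},\qquad\kappa=\delta^{1/12},\qquad\nu=\delta^{1/10}.
\]
We will choose $\beta\le\zeta/100$, so that $\delta^{1/100}\le\sigma^2\le\delta^{-1/100}$.

\subsection{The Collapse}
Call a position character $\alpha$ \emph{heavy} if $\sum_{x\ni\alpha}\sigma_x^2>\delta\sigma^2$, and \emph{light} otherwise. Each position has at most $1/\delta$ heavy characters. A difference is heavy if all its characters are heavy, so there are at most $\delta^{-2c}$ heavy differences.

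Order the position characters with the heavy ones first. The \emph{core} $G_0$ consists of the keys all of whose characters are heavy; it has at most $\delta^{-c}$ keys. For light $\alpha$, the \emph{group} $G_\alpha$ consists of the keys whose last character is $\alpha$. Thus $\sum_{x\in G_\alpha}\sigma_x^2\le\delta\sigma^2$.

We single out heavy output characters as well. For $1\le j\le n$, let
\begin{gather*}
m_j(a)=\sum_x\E_z\big[f_x(z)^2[z_j=a]\big],\qquad Z_j=\{a\in\Sigma:m_j(a)>\eta\sigma^2\},\\
E_j=\{0\}\cup\{\tau_j^{-1}(a)\xor\tau_j^{-1}(a'):a,a'\in Z_j\}.
\end{gather*}
Then $|Z_j|\le1/\eta$ and $|E_j|\le\eta^{-2}$.

Let $K_j$ be the span of the heavy differences $\Delta$ with $g_j(\Delta)\in E_j$. Let $\cD$ consist of the $d$ coordinates $j$ with the smallest $\dim K_j$, breaking ties by index, and put
\[K=\sum_{j\in\cD}K_j,\qquad R=\dim K.\]
Let $\cH$ be the $\sigma$-algebra generated by the values $g(\alpha)$ for heavy $\alpha$ and the values $\tau_j^{-1}(a)$ for $a\in Z_j$. It determines $\cD$ and $K$.

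\begin{lemma}\label{lem:collapse}
For $r\ge1$, $\Pr[R\ge r]\le s^{-(1-\eps)(r+b-1)}$.
\end{lemma}
\begin{proof}
If $R\ge r$, then each of the $b-1$ coordinates outside $\cD$ has $K_j\ne0$. Hence $\sum_j\dim K_j\ge r+b-1$. So there are $r+b-1$ pairs $(j,\Delta)$ with $\Delta$ heavy and $g_j(\Delta)\in E_j$, such that the differences paired with each $j$ are linearly independent. Given $\tau$, these events are independent. A union bound gives $(n\delta^{-2c}\eta^{-2}/s)^{r+b-1}$, and $n\delta^{-2c}\eta^{-2}=ns^{32c\zeta}\le s^\eps$.
\end{proof}

\subsection{Bounding the Correlations}
In this subsection, $(\psi_x)$ is any fixed family of functions of $\Phi z$ with $|\psi_x|\le|f_x|$. For $y\in\Sigma^n$ define
\[
\Gamma_{x,x'}(y)=\E_z\big[\psi_x(\tau(z))\,\psi_{x'}(\tau(z\xor y))\big]-\E\psi_x\,\E\psi_{x'} .
\]
This is a covariance, so $|\Gamma_{x,x'}|\le\sigma_x\sigma_{x'}$. Call $y$ \emph{generic} if $y_j\notin E_j$ for at least $d$ coordinates $j$.

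\begin{lemma}\label{lem:matching}
Let $\cM$ be a fixed set of ordered pairs of keys, in which each key occurs at most once as a first entry and at most once as a second entry. Then w.o.p., for all generic $y$,
\[\Big|\sum_{(x,x')\in\cM}\Gamma_{x,x'}(y)\Big|=O(\delta^{3c}\sigma^2).\]
\end{lemma}
\begin{proof}
Fix $y$ and a set of $d$ coordinates on which $y$ is nonzero. We will take a union bound over these choices. Let $\iota_j(a)=\tau_j(\tau_j^{-1}(a)\xor y_j)$. When $y_j\ne0$, this is a uniformly random perfect matching of $\Sigma$.

Let $\mathsf P_j$ be the operator that applies $\iota_j$ to the $j$th argument of a function, and let $\mathsf A_j$ average over that argument. The first term of $\Gamma_{x,x'}(y)$ is $\langle\psi_x,\mathsf P_1\cdots\mathsf P_n\psi_{x'}\rangle$. By~\eqref{eq:resilient}, replacing $\mathsf P_j$ by $\mathsf A_j$ in the $d$ chosen coordinates turns it into the second term. Making the replacements one at a time writes our sum as $d$ terms of the form
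\[\sum_{(x,x')\in\cM}\langle\psi_x,(\mathsf P_j-\mathsf A_j)\mathsf U\psi_{x'}\rangle .\]
Here $\mathsf U$ is a contraction that acts on the other coordinates and is independent of $\tau_j$.

Condition on the other permutations and split the functions into slices $z_j=a$. After division by $\sigma^2$, such a term becomes
\begin{equation}\label{eq:matching}
\sum_aw(a,\iota_j(a))-\frac1s\sum_{a,a'}w(a,a').
\end{equation}
By Cauchy--Schwarz, the fixed matrix $w$ satisfies $|w(a,a')|\le\sqrt{m(a)m(a')}$, where $m=m_j/\sigma^2$ and $\sum_am(a)\le1$. It suffices to show that w.o.p., either $y_j\in E_j$ or \eqref{eq:matching} is $O(\eta^{1/5})=O(\delta^{3c})$.

Let $L=\{a:m(a)>\sqrt\eta\}\subseteq Z_j$. Then $\sum_{a\in L}\sqrt{m(a)}\le\eta^{-1/4}$ and $\sum_a\sqrt{m(a)}\le\sqrt s$. If $y_j\notin E_j$, the partner of each $a\in L$ is outside $Z_j$. The rows and columns of $w$ indexed by $L$ therefore contribute at most $2\eta^{1/4}+2\eta^{-1/4}s^{-1/2}=O(\eta^{1/5})$ to~\eqref{eq:matching}.

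Now set these rows and columns to zero, and set $m$ to zero on $L$. The expectation of the first sum in~\eqref{eq:matching} is $\frac1{s-1}\sum_{a\ne a'}w(a,a')$, which is within $O(1/s)$ of the second term. Let $m_{(1)}\ge m_{(2)}\ge\cdots$ be the values of $m$. Reveal the matching by repeatedly exposing the partner of the unmatched element with the largest $m$. At step $i$, every unmatched element has $m\le m_{(i)}$. Two choices of partner can be coupled by a transposition that changes only two edges, both between unmatched elements. So the $i$th increment of the Doob martingale is at most $8m_{(i)}$ in absolute value. Since $\sum_im_{(i)}^2\le\sqrt\eta$, Azuma's inequality bounds the probability of a deviation $\eta^{1/5}$ by $2\exp(-\eta^{-1/10}/128)$, which is negligible.
\end{proof}

The next lemma says that only pairs in the same coset of $K$ matter.

\begin{lemma}\label{lem:squares}
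With overwhelming probability,
\[
\Big|\sum_{\alpha\ \mathrm{light}}\ \sum_{\substack{x,x'\in G_\alpha\\x\xor x'\notin K}}\Gamma_{x,x'}(g(x\xor x'))\Big|\le\delta^{1/3}\sigma^2 .
\]
\end{lemma}
\begin{proof}
For a difference $\Delta$, let $\Gamma_\Delta$ be the sum of $\Gamma_{x,x'}$ over the ordered pairs that lie in a common group and have $x\xor x'=\Delta$. We must bound $\sum_{\Delta\notin K}\Gamma_\Delta(g(\Delta))$.

If $\Delta\notin K$ is heavy, then $g_j(\Delta)\notin E_j$ for all $j\in\cD$, so $g(\Delta)$ is generic. By Lemma~\ref{lem:matching} and a union bound, the heavy differences contribute $O(\delta^{-2c}\delta^{3c}\sigma^2)$ w.o.p.

No other difference lies in $K$. We bound their total by Lemma~\ref{lem:rough}, conditionally on $\tau$. Each $\Gamma_\Delta$ has mean zero. If $\Delta$ contains a light character, then that character belongs to exactly one key of each pair. Cauchy--Schwarz then gives $|\Gamma_\Delta|\le2\sqrt\delta\,\sigma^2$.

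For the variance, let $a_x(\chi)$ be the Fourier coefficients of $\psi_x\circ\tau$, so that $\Gamma_{x,x'}=\sum_{\chi\ne1}a_x(\chi)a_{x'}(\chi)\chi$. Then
\[
\sum_\Delta\E_y\Gamma_\Delta(y)^2\le\sum_{\chi\ne1}\sum_\Delta\Big(\sum_{x\xor x'=\Delta}|a_x(\chi)a_{x'}(\chi)|\Big)^2
\le9^c\sum_{\chi\ne1}\Big(\sum_xa_x(\chi)^2\Big)^2=9^c\,\E_y\Big(\sum_x\Gamma_{x,x}(y)\Big)^2 .
\]
The middle step is Bonami's inequality with $p=4$, applied to $\sum_x|a_x(\chi)|\prod_{\alpha\in x}\epsilon_\alpha$ for independent signs $\epsilon_\alpha$.

The sum $\sum_x\Gamma_{x,x}(y)$ is always at most $\sigma^2$ in absolute value. By Lemma~\ref{lem:matching}, w.o.p.\ it is $O(\delta^{3c}\sigma^2)$ for all generic $y$. The fraction of nongeneric $y$ is at most $n\eta^{-2}/s\le\delta^{6c}$. So w.o.p.\ the total variance is $O(\delta^{6c}\sigma^4)$. Lemma~\ref{lem:rough}, with $k=2c$ and $s^\xi=\delta^{-1/12}$, now bounds the remaining differences by $O(\delta^{5/12}\sigma^2)$.
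\end{proof}

\subsection{Proof of the Concentration Bound}
Say that a key $x$ is \emph{hit} if $|f_x(\tau(g(x)))|>\kappa$. This has probability $p_x\le\sigma_x^2/\kappa^2$. For light $\alpha$ and $y\in\Sigma^n$, put
\[
F_\alpha(y)=\sum_{x\in G_\alpha}f_x\big(\tau(g(x\setminus\{\alpha\})\xor y)\big).
\]
Let $J_\alpha(y)$ be the set of keys in $G_\alpha$ that would be hit if $g(\alpha)=y$. Call $y$ \emph{bad for $\alpha$} if $J_\alpha(y)$ meets two cosets of $K$.

We reveal $\cH$, then all of $\tau$, and then the light entries in order. The functions $F_\alpha$ and $J_\alpha$ are known before $g(\alpha)$ is revealed, and $\E_yF_\alpha(y)=0$.

\begin{lemma}\label{lem:good}
The following event $\cG$ holds w.o.p.
\begin{enumerate}
\item $Q:=\sum_\alpha\E_yF_\alpha(y)^2\le N_R\sum_{x\notin G_0}\sigma_x^2+\eps\sigma^2$.
\item $F_\alpha(y)\le|J_\alpha(y)|+\eps$ for all light $\alpha$ and all $y$.
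\item $\sum_\alpha\Pr_y[y\text{ is bad for }\alpha]\le\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) With $\psi_x=f_x$, we have $Q=\sum_\alpha\sum_{x,x'\in G_\alpha}\Gamma_{x,x'}(g(x\xor x'))$. Lemma~\ref{lem:squares} handles the pairs in different cosets of $K$. By Lemma~\ref{lem:count}, the intersection $S$ of a group with a coset has at most $N_R$ keys. It therefore contributes at most $(\sum_{x\in S}\sigma_x)^2\le N_R\sum_{x\in S}\sigma_x^2$.

(2) The truncated function $f_x\cdot[|f_x|\le\kappa]$ has mean at most $\sigma_x^2/\kappa$ in absolute value. Center these functions and apply Lemma~\ref{lem:rough}, given $\tau$, with $s^\xi=\kappa^{-1/2}$. W.o.p., for all $\alpha$ and $y$, the keys outside $J_\alpha(y)$ contribute at most $\kappa^{-1/2}(2\kappa+\sqrt\delta\sigma)+\delta\sigma^2/\kappa=o(1)$.

(3) Take $\psi_x=\kappa\cdot[|f_x|>\kappa]$. For $x,x'\in G_\alpha$,
\[\Pr_y[x,x'\in J_\alpha(y)]=p_xp_{x'}+\kappa^{-2}\Gamma_{x,x'}(g(x\xor x')).\]
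Sum over the pairs in different cosets. By Lemma~\ref{lem:squares}, the total is at most $\delta\sigma^4/\kappa^4+\delta^{1/3}\sigma^2/\kappa^2\le\nu$.
\end{proof}

We set aside a few keys and charge each of them its largest possible value. A core key $x$ is \emph{exceptional} if
\begin{itemize}
\item[(a)] $g_j(x)\in\tau_j^{-1}(Z_j)$ for some $j\in\cD$, or
\item[(b)] every character of $x$ occurs in some vector of $K$.
\end{itemize}
Let $\Xi$ be the number of exceptional keys, plus the sum of $|J_\alpha(g(\alpha))|$ over those $\alpha$ for which $g(\alpha)$ is bad.

\begin{lemma}\label{lem:excess}
We have $\Pr[\cG,\ \Xi>0]=O(\nu)$. Uniformly for integers $k\ge1$,
\[\Pr[\cG,\ \Xi>(2^c+d+1)k^c]=O(\nu^k).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:collapse}, $R<k$ except with probability $\nu^k$. For a fixed $j\in\cD$, the keys of type (a) lie in one coset of $K$. So there are at most $d(R+1)^c$ keys of type (a). Since $K$ has a basis of $R$ differences, there are at most $(2R)^c$ keys of type (b).

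Let $q_\alpha$ be the conditional probability that $g(\alpha)$ is bad. The partial products of
\[\big(1+\nu^{-1}[g(\alpha)\text{ is bad}]\big)e^{-q_\alpha/\nu}\]
form a supermartingale starting at $1$. Hence the probability that $\cG$ holds and at least $k$ steps are bad is at most $e\nu^k$.

The probability that some group contains $k+1$ linearly independent hit keys is at most
\[
\sum_\alpha\Big(\sum_{x\in G_\alpha}p_x\Big)^{k+1}\le\frac{\sigma^2}{\kappa^2}\Big(\frac{\delta\sigma^2}{\kappa^2}\Big)^k\le\Big(\frac{\delta\sigma^4}{\kappa^4}\Big)^k\le\nu^k .
\]
If there is no such group, every group has at most $k^{c-1}$ hit keys, by Lemma~\ref{lem:count}. This proves the second claim. For $k=1$, the same argument leaves only keys of type (a). Such a key exists with probability at most $n\delta^{-c}/(\eta s)\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moderate}]
Put $M=(1+\eps)N_R$ and $t'=(1-\eps)t$. Let $W_0$ be the contribution to $W$ of the nonexceptional core keys, and let $W_1=\sum_\alpha\min\{F_\alpha(g(\alpha)),M\}$. A step that is not bad has at most $N_R$ hit keys. So part 2 of Lemma~\ref{lem:good} gives
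\begin{equation}\label{eq:split}
W\le W_0+W_1+\Xi\qquad\text{on }\cG.
\end{equation}

\emph{The main terms.} Condition on $\cH$, and set $\lambda=M^{-1}\ln(1+t'/\sigma^2)$ and $\Lambda=\phi(\lambda M)/M^2$.

To treat $W_0$, also condition on $\tau_j$ for $j\notin\cD$. For $j\in\cD$, the sum $W_0$ reads $\tau_j$ at no more than $\delta^{-c}$ points, all outside $\tau_j^{-1}(Z_j)$. Their images are sampled without replacement from $\Sigma\setminus Z_j$. Replace these images by independent uniform elements of $\Sigma$. The probability of any outcome in the true model is at most
\[\big(1-(\eta^{-1}+\delta^{-c})/s\big)^{-d\delta^{-c}}=1+o(1)\]
times its probability in the new model.

In the new model each hash value is uniform, by~\eqref{eq:resilient}. Core keys in different cosets of $K$ have different values of $g_j$ for every $j\in\cD$, because $0\in E_j$. So different cosets contribute independently. A nonexceptional key has a character that occurs in no vector of $K$, and all keys in its coset share this character. Each contributing coset thus has at most $N_R$ keys. Its contribution is centered, is at most $M$, and has second moment at most $N_R$ times the sum of its $\sigma_x^2$. By~\eqref{eq:mgf},
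\[
\E[e^{\lambda W_0}\mid\cH]\le(1+o(1))\exp\Big(\Lambda N_R\sum_{x\in G_0}\sigma_x^2\Big).
\]

Applying~\eqref{eq:mgf} at each light step gives $\E[e^{\lambda W_1-\Lambda Q}\mid\cH,\tau]\le1$. Also, $W_0$ is determined by $\cH$ and $\tau$. By Markov's inequality and part 1 of Lemma~\ref{lem:good},
\begin{align*}
\Pr[\cG,\ W_0+W_1\ge t'\mid\cH]&\le(1+o(1))\exp(-\lambda t'+\Lambda M\sigma^2)\\
&=(1+o(1))\exp\big(-\sigma^2\C(t'/\sigma^2)/M\big)\\
&\le(1+o(1))\exp\big(-(1-3\eps)B/N_R\big).
\end{align*}
Write $I=I_b(B)$. Averaging over $R$ with Lemma~\ref{lem:collapse} yields
\begin{equation}\label{eq:mainterm}
\Pr[\cG,\ W_0+W_1\ge t']\le(1+o(1))\,e^{-(1-3\eps)I}\Big(1+\sum_{r\ge1}s^{-2\eps r}\Big).
\end{equation}

\emph{The term $\Xi$.} We claim that $\Pr[\cG,\ \Xi>\eps t]=O(\sqrt\nu\,e^{-I})$. If $I\le\frac12\ln(1/\nu)$, this is the first part of Lemma~\ref{lem:excess}. Otherwise take $k=\lceil2I/\ln(1/\nu)\rceil\le40I/(\zeta\ln s)$. By \eqref{eq:I} and \eqref{eq:C},
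\[
k^c\le\Big(\frac{40(c+b)}\zeta\Big)^c\frac B{\ln s},\qquad B\le t\ln(1+t/\sigma^2)\le3\beta t\ln s.
\]
Choose the constant $\beta$ so small that $(2^c+d+1)k^c\le\eps t$. Lemma~\ref{lem:excess} then gives probability $O(\nu^k)=O(e^{-2I})=O(\sqrt\nu\,e^{-I})$, as claimed.

The theorem follows from this claim, \eqref{eq:split}, \eqref{eq:mainterm} and Lemma~\ref{lem:good}.
\end{proof}

\section{General Value Functions: Small Variance}\label{sec:small}
We now prove Theorem~\ref{thm:small}. In this section $\kappa=\sigma^\eps$. As before, $x$ is hit if $|f_x(\tau(g(x)))|>\kappa$, and $p_x$ is the probability of this event. Put
\[\ell=(1-\eps)\ln(1/\sigma^2)\ge\tfrac12\beta\ln s,\qquad k=\lceil(1-\eps)t\rceil .\]
Then $\sum_xp_x\le e^{-\ell}$.

Apply Lemma~\ref{lem:rough} to the centered truncations, given $\tau$, with $\xi=\eps\beta/4$. W.o.p.\ the keys that are not hit contribute at most $s^\xi(2\kappa+\sigma)+\sigma^2/\kappa=o(1)$. In that case $W\ge t$ forces at least $k$ hits. If $\beta'\le\eps\beta/2$, then $B\le t\ln(1+t/\sigma^2)\le(1+\eps)t\ln(1/\sigma^2)$, and so $k\ell\ge(1-3\eps)B$. It therefore suffices to prove, for small enough $\beta'$, that
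\begin{equation}\label{eq:hits}
\Pr[\text{at least $k$ keys are hit}]\le\exp\big(-(1-\eps)I_b(k\ell)\big).
\end{equation}

\subsection{Witnesses}
A \emph{witness} consists of a nonempty set $J$ of at most $k$ keys, partitions $\pi_1,\dots,\pi_n$ of $J$, and a set $\cD$ of $d$ coordinates. It \emph{occurs} if all keys of $J$ are hit and each $\pi_j$ is the partition of $J$ by the value of $g_j$.

Here $K_j$ denotes the span of the differences within classes of $\pi_j$, and $K=\sum_{j\in\cD}K_j$. The witness is \emph{admissible} if either $K=0$, or $K_j\neq0$ for all $j\notin\cD$.

The \emph{blocks} are the nonempty intersections of $J$ with cosets of $K$. Extend each key of $J$ by a character in a new position $c+1$ that names its block. For $S\subseteq J$, let $\rho(S)$ be the rank of its extended keys. The differences within blocks span $K$, so
\begin{equation}\label{eq:rank}
\rho:=\rho(J)=\dim K+\#\text{blocks}.
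\end{equation}

A \emph{cover} of $S$ gives its keys nonnegative weights so that every character of its extended keys, including the block names, receives total weight at least $1$. Let $\omega^*(S)$ be the least total weight of a cover. Put $\omega^*=\omega^*(J)$ and $r^*=\rho-\omega^*$, and define
\[
\cost=\omega^*\ell+\big(r^*+(b-1)[K\ne0]\big)\ln s .
\]

A basis of a set of extended keys contains every character of the set. This has two consequences. First, a cover of $S$ extends to a cover of $J$ if we give weight $1$ to $\rho-\rho(S)$ further keys that complete a basis. Hence
\begin{equation}\label{eq:monotone}
\omega^*(S)\ge\rho(S)-r^*,
\end{equation}
and in particular $r^*\ge0$. Second, an optimal cover $\omega$ of $J$ satisfies
\begin{equation}\label{eq:polytope}
\sum_{x\in S}\omega_x\le\rho(S)\qquad\text{for all }S\subseteq J.
\end{equation}
Otherwise we could improve it by replacing its weights on $S$ with the indicator of a basis of $S$.

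\begin{lemma}\label{lem:cover}
A witness with $|J|=k$ has $\cost\ge I_b(k\ell)$.
\end{lemma}
\begin{proof}
If $K=0$, the blocks are singletons, so $\omega^*=\rho=k$ and the cost is $k\ell$. In general, with $r=\lfloor r^*\rfloor$, we prove
\begin{equation}\label{eq:hull}
\frac{\omega^*}k\ge\frac{r+1-r^*}{N_r}+\frac{r^*-r}{N_{r+1}} .
\end{equation}
When $K\ne0$, this shows that the cost is at least a convex combination of the numbers $(j+b-1)\ln s+k\ell/N_j$ for $j=r,r+1$. Both are at least $I_b(k\ell)$.

The products $P_j(\cdot)$ are maximized by factors that differ by at most one. Let $a=1+\lfloor r/(c-1)\rfloor$ be the smallest factor of $N_r$. Then
\[N_r\ge a^{c-1},\qquad N_{r+1}=\frac{a+1}aN_r,\qquad P_c(r+a)=(a+1)N_r .\]
Put $i_0=r+a+1$.

If $\rho<i_0$, then $\omega^*\le a$. Each position has at most $\omega^*$ distinct characters. So $k\le(\omega^*)^c\le\omega^*N_r$, which implies~\eqref{eq:hull}.

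Suppose $\rho\ge i_0$, and let $k_i$ be the largest size of a set $S\subseteq J$ with $\rho(S)\le i$. Lemma~\ref{lem:count} gives $k_{i_0}\le P_c(i_0-1)=(a+1)N_r$. We claim that
\[\frac{k_i}{i-r^*}\le\frac{k_{i-1}}{i-1-r^*}\qquad(i>i_0).\]
This is clear if $k_i=k_{i-1}$. Otherwise take $S$ of size $k_i$ and rank $i$. Choose a character of its extended keys that occurs least often, say $m$ times. Uniform weights $1/m$ cover $S$, so \eqref{eq:monotone} gives $m\le k_i/(i-r^*)$. Deleting the $m$ keys with this character lowers the rank. Hence $k_{i-1}\ge k_i-m$, and the claim follows.

Since $k_\rho=k$ and $\rho-r^*=\omega^*$, we conclude that
\[\frac{\omega^*}k\ge\frac{r+a+1-r^*}{(a+1)N_r}.\]
The right side is affine in $r^*$. It equals $1/N_r$ at $r^*=r$ and $1/N_{r+1}$ at $r^*=r+1$. This is~\eqref{eq:hull}.
\end{proof}

\subsection{Counting the Witnesses}
Number the keys of a witness. Its \emph{type} records $\cD$, the partitions $\pi_j$ of the indices, and which keys agree in each of the $c$ positions. The type determines all linear relations among the keys. It therefore determines admissibility, the covers and the cost.

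\begin{lemma}\label{lem:type}
If $\beta'<1/3$, the probability that some witness of a given admissible type occurs is at most $2e^{-\cost}$.
\end{lemma}
\begin{proof}
Fix an optimal cover $\omega$ for the type, and consider one witness of the type. We may assume that all its keys have $p_x>0$. Let $b'=(b-1)[K\ne0]$.

\emph{Step 1.} Let $A\subseteq J$ meet every block and have linearly independent extended keys. We show that
\begin{equation}\label{eq:occurs}
\Pr[\text{the witness occurs}]\le2s^{-b'-\rho}\prod_{x\in A}(sp_x).
\end{equation}
By admissibility, the coordinates outside $\cD$ induce the prescribed partitions with probability at most $s^{-b'}$. Condition on $g_j$ and $\tau_j$ for these coordinates. By~\eqref{eq:resilient}, $x$ is then hit exactly when $(\tau_j(g_j(x)))_{j\in\cD}$ belongs to a certain set of size $p_xs^d$.

Let $L$ be the span of the differences within $A$ that stay in one block. For $j\in\cD$, let $L_j\subseteq L$ be the span of those that stay in one class of $\pi_j$. By independence, $\dim L=|A|-\#\text{blocks}$, and $A$ meets exactly $|A|-\dim L_j$ classes of $\pi_j$.

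The map $g_j$ induces $\pi_j$ with probability at most $s^{-\dim K_j}$. Given this, $\tau_j\circ g_j$ takes any prescribed values on $A$ with probability at most $(s-k)^{-(|A|-\dim L_j)}$. Moreover, by~\eqref{eq:rank},
\[\sum_{j\in\cD}\dim(K_j/L_j)\ge\dim(K/L)=\rho-|A| .\]
Since $(1-k/s)^{-dk}\le2$, each assignment of values to $A$, together with the prescribed partitions, has probability at most $2s^{-d|A|-(\rho-|A|)}$. Summing over the $\prod_{x\in A}p_xs^d$ assignments in which all of $A$ is hit proves~\eqref{eq:occurs}.

\emph{Step 2.} We choose $A$ so that
\begin{equation}\label{eq:greedy}
\prod_{x\in A}(sp_x)\le\prod_{x\in J}(sp_x)^{\omega_x}.
\end{equation}
Scan $J$ in order of increasing $p_x$. Put $x$ in $A$ if it is the first key of its block. Also put $x$ in $A$ if $sp_x\le1$ and its extended key is not spanned by the earlier ones. This set has the properties required in Step 1.

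For $y<1$, the set $A$ contains a basis of $\{x:sp_x\le y\}$. By~\eqref{eq:polytope}, the number of keys of $A$ in this set is at least its $\omega$-weight. For $y\ge1$, each $x\in A$ with $sp_x>y$ is the first key of its block. That whole block lies in $\{x:sp_x>y\}$ and has weight at least $1$. So the number of keys of $A$ in this set is at most its $\omega$-weight. Now \eqref{eq:greedy} follows from the identity
\[\ln z=\int_1^\infty[z>y]\,\frac{dy}y-\int_0^1[z\le y]\,\frac{dy}y .\]

\emph{Step 3.} The witness thus occurs with probability at most $2s^{-b'-r^*}\prod_{x\in J}p_x^{\omega_x}$. A witness of the given type is specified by assigning an element of $\Sigma$ to each distinct character of the type in the first $c$ positions. The weights $\omega$ cover these characters. By~\eqref{eq:holder}, the sum of $\prod_xp_x^{\omega_x}$ over all assignments is at most $(\sum_xp_x)^{\omega^*}\le e^{-\ell\omega^*}$.
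\end{proof}

\begin{proof}[Proof of \eqref{eq:hits}]
Suppose a set $J$ of $k$ keys is hit. Take the partitions induced by $g$, and let $\cD$ consist of $d$ coordinates with the smallest $\dim K_j$. This is an admissible witness that occurs. By Lemma~\ref{lem:cover}, its cost is at least $I_b(k\ell)$.

We shrink the witness before taking a union bound. Each of the $c+1$ positions has at most $\rho$ distinct characters. So the linear program for covers has an optimal solution supported on at most $(c+1)\rho$ keys. Keep these keys. For each $j\in\cD$, keep also at most $\rho$ pairs, each inside a class of $\pi_j$, whose differences span $K_j$. If $K\ne0$, keep one pair inside a class of $\pi_j$ for each $j\notin\cD$.

The restricted witness has at most $(c+1+2n)\rho$ keys, is admissible, and occurs. It has the same $K$ and meets every block, so it has the same $\rho$. It has the same characters and retains an optimal cover, so it has the same $\omega^*$. Its cost is therefore unchanged.

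For a given $\rho$, there are at most $(2k)^{C\rho}$ types of this size, for a constant $C$. Every cost is at least $\rho\min\{\ell,\ln s\}\ge\frac12\beta\rho\ln s$. By Lemma~\ref{lem:type},
\[
\Pr[\text{at least $k$ keys are hit}]\le e^{-(1-\eps)I_b(k\ell)}\sum_{\rho\ge1}2\big((2k)^Cs^{-\eps\beta/2}\big)^\rho .
\]
Since $k\le2s^{\beta'}$, the sum is $o(1)$ when $\beta'$ is a small enough constant. This proves~\eqref{eq:hits}, and with it Theorem~\ref{thm:small}.
\end{proof}

\section{Query Invariance}\label{sec:query}
It remains to prove Theorem~\ref{thm:moderate} conditionally on the hash value of a key $q$. We condition on the finer event $\tau(g(q))=z^*$ and then average over $z^*$. The other hash values remain uniform and pairwise independent. So the conditional mean and variance are the same for all relevant $z^*$, and we may take $f_q=0$.

Declare the characters of $q$ heavy, add $z_j^*$ to $Z_j$, and omit $q$ from the core. This changes the cardinality bounds in Section~\ref{sec:moderate} only by constant factors. The conditioning event is now $\cH$-measurable and has probability $s^{-n}$. Hence all statements that hold w.o.p.\ remain true, as do all estimates made conditionally on $\cH$.

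Three estimates remain: Lemma~\ref{lem:collapse}, the probability of a key of type (a), and the probability of independent hit keys in one group. Each uses only that, given $\tau$, the values of $g$ on certain independent vectors are independent and uniform. Given $\tau$, the conditioning fixes $g(q)$. So it suffices that $q$ lies outside the span of these vectors.

This is clear for a single key $x\ne q$. A sum of differences has an even number of characters in each position, so it is not $q$. The same applies to a sum of an even number of keys from $G_\alpha$. A sum of an odd number of them contains the light character $\alpha\notin q$. This completes the proof.

\medskip
Some lower bound on $\sigma^2$ is needed for query invariance in Theorem~\ref{thm:main}. Let $c=2$, $d=1$ and $q=(0,0)$. Let $X$ count how many of $(0,1)$, $(1,0)$ and $(1,1)$ hash to $0$. Given $h(q)=0$, all three do so with probability $s^{-2}$. For this deviation $B=(3+o(1))\ln s$, and so $I(B)=(5/2+o(1))\ln s$.

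\section{Tightness of Concentration}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r$ attain the minimum in $I(B)$, and let $a_1,\dots,a_{c-1}$ attain $N=N_r$. Since $r\le B\le\sqrt s$, the set $S=[a_1]\times\dots\times[a_{c-1}]\times\Sigma$ consists of valid keys. Put $v(x,z)=[x\in S]\cdot[z_1<s/2]$. Then $\mu=Ns/2$ and $\sigma^2=Ns/4$. Choose $t$ with Bennett exponent $B$. As $B/\sigma^2=o(1)$, we have $t^2=(2+o(1))B\sigma^2$.

With probability at least $s^{-r}$, the first output character of table $i$ is constant on $[a_i]$ for all $i<c$. Condition on such an outcome of these tables and on $\tau$. The last table is still fully random, so $X=NY$, where $Y$ is binomial with parameters $s$ and $1/2$.

For $0\le y=O(s^{1/4})$, Stirling's formula gives
\[\Pr[Y\ge s/2+y\sqrt s/2]=\Omega\big(\exp(-(1+\eps/2)y^2/2)\big).\]
The event $X-\mu\ge t$ corresponds to $y=t/(\sigma\sqrt N)$, for which $y^2/2=(1+o(1))B/N$. Hence $\Pr[X-\mu\ge t]=\Omega(s^{-r}\exp(-(1+\eps)B/N))$.
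\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delay}]
Write $D=D(c,\gamma)$. By its definition, $r+Dc\gamma/N_r\ge c\gamma$ for all $r$, with equality for some $r$. Thus $I(D\gamma\ln u)=\gamma\ln u$. Concavity and monotonicity give
\[I(B)\ge\min\{B/D,\ \gamma\ln u\}.\]

Let $D'>D$. Since $D(c,\gamma)$ is continuous in $\gamma$, we can choose $\gamma'>\gamma$ and $\eps>0$ with $D(c,\gamma')\le(1-\eps)D'$ and $(1-\eps)\gamma'>\gamma$. Apply the displayed bound with $\gamma'$. Theorem~\ref{thm:main} then gives delay $D'$ with added error $u^{-\gamma}$.

If $D'<D$, take $B=D'\gamma\ln u$. Delay $D'$ would bound the tail by $O(u^{-\gamma})$. But the value of $r$ that gave equality above shows that $I(B)\le(1-\Omega(1))\gamma\ln u$. This contradicts Theorem~\ref{thm:lower}.

For integer $\gamma$, the number $c\gamma D$ is the largest product of $c$ positive integers $a_1,\dots,a_{c-1},c\gamma-r$ with sum $c(\gamma+1)-1$. That product is $(\gamma+1)^{c-1}\gamma$, so $D=(\gamma+1)^{c-1}/c$. Finally, $N_0=1$, and $N_1=2$ for $c\ge2$. This shows that $D=1$ exactly when $c\gamma\le2$.
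\end{proof}

\end{document}
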